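\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the classification of 4-dimensional $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of J.~Shin's local classification of 4-dimensional $(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature. The Riccati equation and the equation $\delta W=0$ each give the normal derivative of the trace-free shape operator of the level sets of the potential function. Comparing the two determines the principal curvatures, and the remaining differential equations are solved in a few lines. The proof needs neither moving frames nor real analyticity, and it covers the previously excluded values $\rho=\frac14$, $\rho=\frac16$ and $m=-1$. We also correct two small omissions in the original list.
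\end{abstract}

\section{Introduction}

The quasi-Einstein equation $Rc+\nabla df-\frac1m df\otimes df=\lambda g$ describes, for integers $m>1$, the bases of Einstein warped products. G.~Huang and Y.~Wei studied the following extension, in which $R$ is the scalar curvature.

\begin{definition}[\cite{HW}]
A Riemannian manifold $(M,g)$ with a smooth function $f$ is $(m,\rho)$-quasi-Einstein if, for real constants $m\neq0$, $\rho$ and $\lambda$,
\begin{equation}\label{def}
Rc+\nabla df-\frac1m\,df\otimes df=(\rho R+\lambda)g .
\end{equation}
\end{definition}

G.~Catino \cite{Ca} and C.~He, P.~Petersen and W.~Wylie \cite{HPW} obtained warped product structures for equations of this kind when the Weyl tensor $W$ is harmonic and its radial part vanishes. In dimension four, J.~Kim \cite{Ki} classified gradient Ricci solitons assuming only $\delta W=0$, and J.~Shin \cite{Sh} carried Kim's method over to (\ref{def}). That method computes the connection of a Ricci eigenframe, rules out three distinct principal curvatures of the level sets of $f$ by the Jacobi identity, and ends with a long elimination that splits into four cases.

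H.-D.~Cao, F.~Li and J.~Siene \cite{CLS} treat $\rho=0$ in higher dimensions, following work of V.~Borges, M.~Hor\'acio and J.~P.~dos Santos on solitons \cite{BHS1,BHS2}. These papers bound the number of principal curvatures concisely once the metric is known to be a multiply warped product. For solitons, \cite{BHS1} shows that this structure is equivalent to the bound, and obtains it either from a decomposability hypothesis or from Kim's bound itself.

Our purpose is to give a direct proof of Shin's theorem, in the following form. We write $\mathbb N^2_\delta$ for a surface of constant curvature $\delta$.

\begin{theorem}\label{main}
Let $(M^4,g,f)$ be a $(m,\rho)$-quasi-Einstein manifold, possibly incomplete, with $\delta W=0$ and $m\notin\{1,-2\}$. Then every point of an open dense subset of $M$ has a neighborhood on which $(g,f)$ takes one of the forms below, where $C$ is a constant. In {\rm(ii)--(iv)}, $R$ is constant, $\kappa=\frac{R}{2(m+2)}$, $r=\sqrt{|\kappa|}$, and $\tilde g$ is the metric of $\mathbb N^2_{(m+1)\kappa}$.
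\begin{itemize}
\item[\rm(i)] $g$ is Einstein and $f$ is constant.

\item[\rm(ii)] $\kappa>0$, and $g$ is the product of a hemisphere of $\mathbb S^2_\kappa$ with $\mathbb N^2_{(m+1)\kappa}$:
\[
g=ds^2+\sin^2(rs)\,dt^2+\tilde g,\quad f=-m\ln(\cos rs)+C,\quad 0<rs<\tfrac\pi2 .
\]

\item[\rm(iii)] $\kappa<0$, and $g$ is the product of a half-plane of $\mathbb H^2_\kappa$ with $\mathbb N^2_{(m+1)\kappa}$:
\[
g=ds^2+\cosh^2(rs)\,dt^2+\tilde g,\quad f=-m\ln(-\sinh rs)+C,\quad s<0 .
\]

\item[\rm(iv)] $\kappa<0$, and $g$ is the product $\mathbb H^2_\kappa\times\mathbb N^2_{(m+1)\kappa}$, with one of two potentials:
\begin{align*}
{\rm(a)}\quad &g=ds^2+\sinh^2(rs)\,dt^2+\tilde g, && f=-m\ln(\cosh rs)+C;\\
{\rm(b)}\quad &g=ds^2+e^{2rs}dt^2+\tilde g, && f=-mrs+C.
\end{align*}

\item[\rm(v)] $\rho=\lambda=0$, $m\neq-1$, and, for $s>0$,
\[
g=ds^2+s^{\frac{2(m-1)}{3(m+1)}}dt^2+s^{\frac43}(dx_3^2+dx_4^2),\qquad f=\frac{2m}{3(m+1)}\ln s+C .
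\]

\item[\rm(vi)] $g=ds^2+h(s)^2\bar g$ with $h>0$ and $\bar g$ of constant curvature, so that $g$ is locally conformally flat.
\end{itemize}
\end{theorem}

Theorem 1 of \cite{Sh} assumes in addition that $m\neq-1$ and $\rho\notin\{\frac14,\frac16\}$. Its list differs from ours in two details: it omits the potential (iv)(b), and it attaches the condition $m(m+1)>0$ to (v). Remark \ref{corr} shows that both changes are necessary. The analogue of (iv)(b) in dimensions at least five appears in \cite{CLS}.

The main step is the pointwise identity $(\zeta_j-\zeta_k)(\zeta_i-b)=0$ for the three principal curvatures of a level set of $f$, where $b$ is constant on the level set. It shows at once that two principal curvatures agree and that all three are constant on the level set. It also supplies a first order equation for $f'$, which replaces the elimination in \cite{Sh}. Beyond the basic curvature identities, we use only the Gauss, Codazzi and Riccati equations and the local de Rham theorem.

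Several ingredients are known. Section 2 reproves facts found in substance in \cite{Ca,HPW,Sh,CLS}. Formula (\ref{weyl}) is a form of the $D$-tensor identity of H.-D.~Cao and Q.~Chen \cite{CC} and of Q.~Chen and C.~He \cite{CH}, who take its divergence to compute the Bach tensor. The two equations we compare are Riemannian analogues of the propagation equations for the shear and the electric Weyl tensor of an irrotational fluid; see \cite{BR}. An approach to the eigenvalue bound through evolution equations along $\nabla f$ is also suggested in \cite{BHS1}.

Section 2 contains the basic formulas and Section 3 the main identity. Section 4 treats non-umbilic level sets. Section 5 treats umbilic ones and completes the proof.

\section{$(m,\rho)$-quasi-Einstein manifolds with harmonic Weyl curvature}

From now on $(M^4,g,f)$ is as in Theorem \ref{main}. We identify symmetric 2-tensors with endomorphisms, and set $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. With $\mathcal T=Rc-\frac R6g$, the Weyl tensor is
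\begin{equation}\label{defW}
\begin{split}
W(X,Y)Z=R(X,Y)Z-\tfrac12\{&\langle Y,Z\rangle\mathcal TX-\langle X,Z\rangle\mathcal TY\\
&+\mathcal T(Y,Z)X-\mathcal T(X,Z)Y\}.
\end{split}
\end{equation}
It is trace-free, and $\delta W=0$ is equivalent to the Codazzi equation $(\nabla_X\mathcal T)Y=(\nabla_Y\mathcal T)X$; see \cite[Chapter 16]{Be}. Put
\[
w=e^{-f/m},\qquad B=\frac{\nabla dw}{w},\qquad \Lambda=\rho R+\lambda,\qquad \phi=\frac1m\Big(\frac R6-\Lambda\Big).
\]
Then (\ref{def}) reads $Rc=mB+\Lambda g$, that is, $B=\frac1m\mathcal T+\phi g$. Since $\mathcal T$ is Codazzi, the Ricci identity for $\nabla dw=wB$ gives
\begin{equation}\label{ricid}
R(X,Y)\nabla w=X(w)BY-Y(w)BX+w\{X(\phi)Y-Y(\phi)X\}.
\end{equation}

\begin{lemma}\label{levels}
Every point where $df\neq0$ has a neighborhood $I\times\Sigma$, with $I$ an interval and $\Sigma$ connected, on which $g=ds^2+g_s$ and the functions $w$ and $\phi$ depend only on $s\in I$.
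\end{lemma}

\begin{proof}
Let $X\perp\nabla w$. Setting $Y=\nabla w$ in (\ref{ricid}) and pairing with $\nabla w$ gives $B(X,\nabla w)=wX(\phi)$. Taking instead the trace of (\ref{ricid}) in $Y$ gives
\[
-mB(X,\nabla w)=-Rc(X,\nabla w)=-B(X,\nabla w)+3wX(\phi)=2B(X,\nabla w).
\]
As $m\neq-2$, we get $B(X,\nabla w)=0$, so $X(\phi)=X(|\nabla w|^2)=0$. Thus $\phi$ and $|\nabla w|$ are locally functions of $w$, and $dw/|\nabla w|=ds$ for a local function $s$. The flow of the unit field $\nabla s$ gives the product neighborhood.
\end{proof}

We work on such a neighborhood and shrink it when needed. No sign is imposed on $df/ds$, so $s$ may be replaced by $\pm s+\mathrm{const}$. Let $E_1=\nabla s$, so that $\nabla_{E_1}E_1=0$, and let a prime denote $\nabla_{E_1}$. Define two functions of $s$ by
\[
u=\frac{w'}{w}=-\frac{f'}{m}\neq0,\qquad c=\frac{\phi'}{u}.
\]
On $E_1^\perp$, let $SX=\nabla_XE_1$ be the shape operator of the level sets, $H$ its trace, and $\sigma=S-\frac H3$ its trace-free part. We extend $S$ and $\sigma$ by $SE_1=\sigma E_1=0$.

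At any given point, let $E_2,E_3,E_4$ be an orthonormal basis of $E_1^\perp$ with $SE_i=\zeta_iE_i$. These three vectors will never be differentiated. From $\nabla w=w'E_1$ we get $BE_1=(u'+u^2)E_1$ and $B=uS$ on $E_1^\perp$. Hence $E_1,\dots,E_4$ are eigenvectors of $Rc$, with eigenvalues
\begin{equation}\label{eig}
\lambda_1=\Lambda+m(u'+u^2),\qquad \lambda_i=\Lambda+mu\zeta_i\quad(i=2,3,4).
\end{equation}

\begin{lemma}\label{basic}
The functions $H$ and $R$ depend only on $s$. On $E_1^\perp$ we have
\begin{gather}
R(X,Y)E_1=0,\qquad R(X,E_1)E_1=-(uS+c)X,\label{radial}\\
S'=-S^2+uS+c.\label{riccati}
\end{gather}
Moreover, with $\nu=\frac{m+2}{2}u\neq0$, all vectors $X,Y$ tangent to $M$ satisfy
\begin{equation}\label{weyl}
W(X,Y)E_1=\nu\{ds(X)\,\sigma Y-ds(Y)\,\sigma X\}.
\end{equation}
\end{lemma}

\begin{proof}
Dividing (\ref{ricid}) by $w'$ gives (\ref{radial}). The Riccati equation $S'+S^2+R(\cdot,E_1)E_1=0$ then becomes (\ref{riccati}).

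Write $\sim$ for equality up to adding a function of $s$. Since $\phi\sim0$, we have $R\sim6\Lambda$. Summing (\ref{eig}) gives $R\sim4\Lambda+muH$, so $2\Lambda\sim muH$. The trace of (\ref{radial}) gives $\lambda_1=-uH-3c$, so $\Lambda\sim-uH$. Therefore $(m+2)uH\sim0$, and $H$, $\Lambda$ and $R$ depend only on $s$.

Finally let $X,Y\perp E_1$. By (\ref{defW}), (\ref{eig}) and (\ref{radial}), $W(X,Y)E_1=0$, and the endomorphism $X\mapsto W(X,E_1)E_1$ of $E_1^\perp$ differs from $-uS-\frac m2uS=-\nu S$ by a multiple of the identity. Being trace-free, it equals $-\nu\sigma$. This proves (\ref{weyl}).
\end{proof}

\section{The eigenvalues $\lambda_2,\lambda_3,\lambda_4$ are never all distinct}

Define functions $a$ and $b$ of $s$ by the two linear equations
\begin{equation}\label{ab}
a+2b=H,\qquad a-2b=u+\frac{u'}{u}.
\end{equation}

\begin{prop}\label{key}
At every point of $I\times\Sigma$,
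\begin{equation}\label{keyid}
(\zeta_j-\zeta_k)(\zeta_i-b)=0\qquad\text{whenever }\{i,j,k\}=\{2,3,4\}.
\end{equation}
Consequently, wherever $\sigma\neq0$ we have $\zeta_2=a\neq b=\zeta_3=\zeta_4$ after renumbering.
\end{prop}

\begin{proof}
Put $\sigma_i=\zeta_i-\frac H3$ and $W_{\alpha\beta}=\langle W(E_\alpha,E_\beta)E_\beta,E_\alpha\rangle$. We have $\sum_\beta W_{\alpha\beta}=0$ for each $\alpha$. Adding these equations for $\alpha=i,k$ and subtracting those for $\alpha=1,j$ gives $W_{ik}=W_{1j}$. So by (\ref{weyl}),
\begin{equation}\label{dual}
W_{ik}=-\nu\sigma_j .
\end{equation}
Since $\nabla ds=S$, the covariant derivative of (\ref{weyl}) in a direction $Z$ is
\begin{align*}
(\nabla_ZW)(X,Y)E_1+W(X,Y)SZ={}&\nu\langle SZ,X\rangle\sigma Y-\nu\langle SZ,Y\rangle\sigma X\\
&+ds(X)\big(\nabla_Z(\nu\sigma)\big)Y-ds(Y)\big(\nabla_Z(\nu\sigma)\big)X .
\end{align*}
Set $X=Z=E_\alpha$ and $Y=E_k$, pair with $E_k$, and sum over $\alpha=1,\dots,4$. The first term drops out because $\delta W=0$, and we obtain
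\[
-\zeta_iW_{ik}-\zeta_jW_{jk}=\nu(\zeta_i+\zeta_j)\sigma_k+\langle(\nu\sigma)'E_k,E_k\rangle .
\]
Insert (\ref{dual}) and divide by $\nu$:
\begin{equation}\label{second}
\langle\sigma'E_k,E_k\rangle+\frac{u'}{u}\sigma_k=\zeta_i(\zeta_j-\zeta_k)+\zeta_j(\zeta_i-\zeta_k).
\end{equation}
On the other hand, (\ref{riccati}) gives
\[
\langle\sigma'E_k,E_k\rangle-\langle\sigma'E_j,E_j\rangle=(\zeta_k-\zeta_j)(u-\zeta_j-\zeta_k).
\]
Subtracting from (\ref{second}) the same equation with $j$ and $k$ exchanged, we therefore get
\[
(\zeta_k-\zeta_j)\Big(u+\frac{u'}{u}-\zeta_j-\zeta_k\Big)=-3\zeta_i(\zeta_k-\zeta_j).
\]
This is (\ref{keyid}), because $u+u'/u=H-4b$ and $\zeta_j+\zeta_k=H-\zeta_i$.

If $\sigma\neq0$, some principal curvature, say $\zeta_2$, differs from both of the others. Then (\ref{keyid}) gives $\zeta_3=\zeta_4=b$, and $\zeta_2=H-2b=a$.
\end{proof}

\section{$(m,\rho)$-quasi-Einstein manifolds with $\lambda_2\neq\lambda_3=\lambda_4$}

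Throughout this section $\sigma$ vanishes nowhere on $I\times\Sigma$. The principal curvatures are then $a(s),b(s),b(s)$, with $a\neq b$.

\begin{lemma}\label{metric}
Locally $g=ds^2+p(s)^2dt^2+h(s)^2\tilde g$, where $\tilde g$ is a metric on a surface, $p'/p=a$ and $h'/h=b$. Furthermore,
\begin{equation}\label{ode}
a'=-a^2+ua+c,\qquad b'=-b^2+ub+c,\qquad u'=u(a-2b-u).
\end{equation}
\end{lemma}

\begin{proof}
On $E_1^\perp$ write $S=b+(a-b)P$, so that $P$ is the orthogonal projection onto the $a$-eigenspace. Differentiating $P^2=P$ shows that any covariant derivative of $P$ in the bundle $E_1^\perp$ maps each of the two eigenspaces into the other.

Fix a level set $\{s_0\}\times\Sigma$. By (\ref{radial}) and the Codazzi equation, $S$ is a Codazzi tensor on it. So is $P$, as $a$ and $b$ are constant there. Thus $\langle(\nabla^\Sigma_XP)Y,Z\rangle$ is totally symmetric, and it vanishes when two arguments lie in the same eigenspace. Among any three eigenvectors two do, so $\nabla^\Sigma P=0$. By the local de Rham theorem, $g_{s_0}=dt^2+\tilde g$ with $\partial_t$ spanning the $a$-eigenspace.

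Next, $S'=b'+(a-b)'P+(a-b)P'$ preserves both eigenspaces by (\ref{riccati}). Hence $P'=0$, and the first two equations of (\ref{ode}) follow. The third is part of (\ref{ab}). The Lie derivative $\mathcal L_{E_1}P=P'+PS-SP$ vanishes, so the splitting of $T\Sigma$ is independent of $s$. Integrating $\partial_sg_s=2g_s(S\,\cdot,\cdot)$ on each summand gives the form of $g$.
\end{proof}

\begin{lemma}\label{relations}
Let $K$ be the Gauss curvature of $\tilde g$. Then $R=4\Lambda+2mua$ and
\begin{gather}
c=b\{a+(m-1)u\},\qquad \Lambda=-(m+1)ua-c-2ab,\label{cL}\\
K=h^2(b-a)\{b+(m+1)u\},\label{K}\\
b\,\{(2-9\rho)a+(1-3\rho)(m-1)u\}=0.\label{split}
\end{gather}
\end{lemma}

\begin{proof}
By the Gauss equation, the planes $E_2\wedge E_3$ and $E_2\wedge E_4$ have curvature $-ab$, and $E_3\wedge E_4$ has curvature $K/h^2-b^2$. The curvatures of planes containing $E_1$ are given by (\ref{radial}). So (\ref{eig}) becomes
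\begin{align*}
\lambda_1&=\Lambda+mu(a-2b)=-u(a+2b)-3c,\\
\lambda_2&=\Lambda+mua=-ua-c-2ab,\\
\lambda_3&=\Lambda+mub=-ub-c-ab-b^2+K/h^2 .
\end{align*}
The second line gives $\Lambda$. Subtracting it from the first gives $c$, and subtracting it from the third gives $K$. Also $R=\lambda_1+\lambda_2+2\lambda_3=4\Lambda+2mua$.

By (\ref{ode}), $(ua)'=u(c-2ab)$. Differentiating the formula for $R$ and the definition of $\phi$, with $\Lambda'=\rho R'$, we find
\[
(1-4\rho)R'=2mu(c-2ab),\qquad (1-6\rho)R'=6muc .
\]
Cross-multiplying gives $(1-3\rho)c+(1-6\rho)ab=0$. By (\ref{cL}) this is (\ref{split}).
\end{proof}

\begin{prop}\label{two}
If $b$ vanishes identically, then $(g,f)$ is locally of type {\rm(ii)}, {\rm(iii)} or {\rm(iv)}. If $b$ vanishes nowhere, then $(g,f)$ is locally of type {\rm(v)}.
\end{prop}

\begin{proof}
Suppose that $b=0$, and normalize $h=1$. Then $c=0$ and $(ua)'=0$, so $\kappa:=-ua$ is a constant, which is nonzero since $a\neq b$. Lemma \ref{relations} gives $K=\Lambda=(m+1)\kappa$ and $R=2(m+2)\kappa$. By (\ref{ode}), $w''/w=u'+u^2=ua$. Hence
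\[
w''=-\kappa w,\qquad \frac{w''}{w'}=a=\frac{p'}{p}.
\]
Recall that $w>0$ and $w'\neq0$, and let $r=\sqrt{|\kappa|}$. After a change $s\mapsto\pm s+\mathrm{const}$, $w$ is a positive multiple of $\cos rs$ with $0<rs<\frac\pi2$ if $\kappa>0$, and of $-\sinh rs$, $\cosh rs$ or $e^{rs}$ if $\kappa<0$. Since $p$ is a constant multiple of $w'$, rescaling $t$ gives (ii), (iii) or (iv).

Now suppose that $b$ vanishes nowhere. Put $x=a/u$ and $y=b/u$, so that $y\neq0$ and $x\neq y$. By (\ref{ode}) and (\ref{cL}),
\begin{equation}\label{xy}
x'=u\{(3x+m-1)y-2x(x-1)\},\qquad y'=uy(y+m+1),
\end{equation}
and (\ref{split}) reads
\begin{equation}\label{lin}
(2-9\rho)x+(1-3\rho)(m-1)=0 .
\end{equation}
Since $m\neq1$, this forces $\rho\neq\frac29$. Thus $x$ is constant, and
\begin{equation}\label{quad}
(3x+m-1)y=2x(x-1).
\end{equation}
If $3x+m-1=0$, then $x\in\{0,1\}$ and $m\in\{1,-2\}$, which is excluded. So $y$ is constant too, and (\ref{xy}) gives $y=-(m+1)$. In particular $m\neq-1$. Equation (\ref{quad}) now factors as
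\[
(x+m+1)(2x+m-1)=0,
\]
and $x\neq y$ leaves $x=\frac{1-m}2$. Then (\ref{lin}) becomes $\frac32(m-1)\rho=0$, so $\rho=0$.

We have found $b=-(m+1)u$ and $a=\frac{1-m}{2}u$. By (\ref{cL}) and (\ref{K}), $c=-ab$, $\lambda=\Lambda=0$ and $K=0$. Finally $b'=b(u-a-b)=-\frac32b^2$. After a change $s\mapsto\pm s+\mathrm{const}$ we therefore have $s>0$ and
\begin{equation}\label{sol}
b=\frac{2}{3s},\qquad a=\frac{m-1}{3(m+1)s},\qquad u=-\frac{2}{3(m+1)s}.
\end{equation}
Integrating $h'/h=b$, $p'/p=a$ and $f'=-mu$ gives (v).
\end{proof}

\section{Proof of Theorem \ref{main}}

One case remains, namely $\lambda_2=\lambda_3=\lambda_4$.

\begin{prop}\label{umb}
If $\sigma$ vanishes identically on $I\times\Sigma$, then $g$ is of type {\rm(vi)}.
\end{prop}

\begin{proof}
All principal curvatures equal $\zeta=H/3$, a function of $s$. Integrating $\partial_sg_s=2\zeta g_s$ gives $g=ds^2+h(s)^2\bar g$. For any orthonormal basis $E_2,E_3,E_4$ of $E_1^\perp$, let $K_{ij}$ be the sectional curvature of $E_i\wedge E_j$. By (\ref{eig}) and (\ref{radial}),
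\[
K_{ij}+K_{ik}=\Lambda+(m+1)u\zeta+c\qquad\text{whenever }\{i,j,k\}=\{2,3,4\}.
\]
So each $K_{ij}$ is half of the right-hand side, which depends only on $s$. By the Gauss equation, $\bar g$ has constant curvature. Thus $g$ is conformal to the product of an interval and a space of constant curvature, and is locally conformally flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $U$ of points with a neighborhood of one of the types (i)--(vi) is open. We show that it meets every nonempty connected open set $O$.

If $df=0$ on $O$, then $Rc=\Lambda g$ there, and Schur's lemma gives (i). Otherwise $O$ contains a set $I\times\Sigma$ as in Lemma \ref{levels}. If $\sigma$ vanishes identically on it, Proposition \ref{umb} applies. If not, we shrink it so that $\sigma$ vanishes nowhere, and shrink it again so that $b$ vanishes either identically or nowhere. Then Proposition \ref{two} applies.
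\end{proof}

\begin{rmk}\label{corr}
The two cases missing from the list in \cite{Sh} do occur.

In (iv)(b) the Ricci tensor is parallel, so $\delta W=0$. The tensor $B$ equals $-\kappa$ on the first factor and $0$ on the second. Hence $Rc-mB=(m+1)\kappa g$, which is (\ref{def}) with $\lambda=(m+1)\kappa-\rho R$. Here $|\nabla f|$ is a nonzero constant and, by (\ref{weyl}), $W\neq0$. No other entry of the list has both properties.

For (v), let $m\notin\{0,-1\}$ and take $a,b,u$ from (\ref{sol}). Then $u+u'/u=a-2b$, and the Ricci eigenvalues of the metric are
\begin{align*}
\lambda_1&=-a'-a^2-2b'-2b^2=mu(a-2b),\\
\lambda_2&=-a'-a^2-2ab=mua,\\
\lambda_3=\lambda_4&=-b'-2b^2-ab=mub .
\end{align*}
So $Rc=mB$ and $R=2mua$. The eigenvalues $\tau_i=\lambda_i-\frac13mua$ of $\mathcal T$ are constant multiples of $s^{-2}$, so $\tau_i'=-3b\tau_i$. This gives $\tau_2'=a(\tau_1-\tau_2)$ and $\tau_3'=b(\tau_1-\tau_3)$, which are the Codazzi equations for $\mathcal T$ in such a metric. Thus (v) is a solution with $\delta W=0$ also when $-1<m<0$. In that range $R$ is nonconstant, and $W\neq0$ because $a<0<b$, so the solution is of no other type. Its gradient $\nabla f$ simply points toward decreasing $s$.
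\end{rmk}

\end{document}
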